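\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\col}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}

\title{A short proof that energy functions compute\\
the Kirillov--Schilling--Shimozono bijection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Kirillov--Schilling--Shimozono (KSS) bijection assigns a rigged
configuration to each element of a tensor product of Kirillov--Reshetikhin
crystals of type $A_n^{(1)}$. Sakamoto described how to read this rigged
configuration from tables of local energies. We give a short proof of his
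description, for arbitrary rectangles and for paths that need not be highest.
The energy enters through a local identity, which holds because two greedy
searches look for the same chain of singular rows. The riggings are then found
by matching brackets. One inequality in Sakamoto's rule has to be strict: an
example shows that the statement is false with the weak inequality.
\end{abstract}

\section{Introduction}

The fermionic formula of type $A_n^{(1)}$ counts rigged configurations, and the
one-dimensional sum counts \emph{paths}, that is, elements of a tensor product of
Kirillov--Reshetikhin crystals. The two are identified by a bijection
\[
\phi:\ \text{paths}\longrightarrow\text{rigged configurations}.
\]
It goes back to Kerov, Kirillov and Reshetikhin \cite{KKR,KR}. It was constructed
for general rectangles by Kirillov, Schilling and Shimozono \cite{KSS}, and as an
algorithm on non-highest paths by Deka and Schilling \cite{DS}. See \cite{Sch}
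for a survey.

The same map linearizes the box-ball systems \cite{KOSTY}. In these systems a
carrier from $B^{a,l}$ is moved through the path by the combinatorial $R$, and
the total energy $E_l^{(a)}$ that it collects is conserved \cite{FOY}. Sakamoto
\cite[Theorem 3.3]{Sak}, extending his work on $A_1^{(1)}$ \cite{Sak2}, found
that the local contributions to these energies give an algorithm for $\phi$.
Its basis is the formula $E_l^{(a)}=Q_l^{(a)}$, where $Q_l^{(a)}$ counts the boxes
in the first $l$ columns of the $a$-th partition of the rigged configuration.

In \cite{Sak} this formula is proved by padding the path, separating its colours,
using the Yang--Baxter equation to reach the case $A_1^{(1)}$, and letting the
box-ball system run for a long time. One can also deduce it from the theorem that
$\phi$ takes total energy to cocharge \cite{KSS,DS}; compare
\cite[Section 4]{LS}. That route moves the comparison with the energy into the
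quoted theorem, and it does not give the rule for the riggings.

Our proof uses none of these tools. It rests on the identity
\begin{equation}\label{eq:local}
Q_l^{(a)}(q\otimes x\otimes y)-Q_l^{(a)}(q\otimes x)=H(x\otimes y),
\end{equation}
valid for every path $q$, every $x\in B^{a,l}$ and every rectangular tableau $y$.
Here $H$ is the energy function. When $y$ is a single letter, each side is $0$ if
a certain chain of singular rows exists and $1$ if it does not. The general case
follows by splitting $y$. Taking $x$ to be the carrier shows that the local
energies record the boxes added by $\phi$. Both $\phi$ and Sakamoto's algorithm
then select the unmatched brackets of the same word. About $\phi$ we quote only
its definition, the definition of its inverse, and its invariance under $R$
\cite[Lemma 8.5]{KSS}. These facts do not involve the energy, and all of them
are also used in \cite{Sak}.

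One point in the statement needs care. The algorithm of \cite{Sak} moves down a
table, at each step to an entry lying between the current column and the right
end. The figure, the first example and the proof there allow the current column
itself. With that reading the theorem is false (Example \ref{ex:counter}). We
prove it, in full generality, with the current column excluded, and
Remark \ref{rem:weak} gives what remains true of the other reading. References
to \cite{Sak} are to the arXiv version.

Several ideas are borrowed. Reading the tables as a record of added boxes is due
to Sakamoto. Reducing to single letters by splitting and $R$-invariance is the
method by which \cite{KSS} proves its theorem on charge, and inequalities like
\eqref{eq:interlace} are standard in the construction of $\phi$. The device of
prefixing highest elements comes from \cite{KOSTY,KSY}.

Section 2 fixes the notation for crystals, and Section 3 states the theorem.
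Section 4 proves \eqref{eq:local}, and Section 5 completes the proof. The
Appendix defines $\phi$ and lists the facts quoted about it; it should be read
before Section 4.

\section{Preliminaries}

\subsection{Kirillov--Reshetikhin crystals}

For $1\le r\le n$ and $s\ge1$, the elements of $B^{r,s}$ are the semistandard
tableaux with $r$ rows and $s$ columns in the letters $1,\dots,n+1$. We identify
letters with elements of $B^{1,1}$. Only the classical Kashiwara operators
$\tilde e_i,\tilde f_i$ $(1\le i\le n)$ are used, and the words \emph{highest}
and \emph{component} refer to them. The highest element $u_s^{(r)}$ of $B^{r,s}$
has its $i$-th row filled with $i$. Tensor products follow Kashiwara's convention,
as in \cite{Sak}, so the left factor of a highest element is highest. We write
$\chi(S)=1$ if the statement $S$ holds and $\chi(S)=0$ otherwise.

For $y\in B^{r,s}$ with $rs>1$ we define a \emph{splitting}
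$y\mapsto y^-\otimes y^+$. If $s>1$, then $y^+$ is the leftmost column of $y$.
If $s=1$, then $y^+$ is the bottom letter of $y$. In both cases $y^-$ is the rest
of $y$. Splitting commutes with the Kashiwara operators, by the definition of the
crystal structure on tableaux \cite{KN}.

\subsection{Combinatorial $R$ and energy function}

We use the following description \cite{Shi}. For $x\in B^{a,l}$ and
$y\in B^{r,s}$, let $P(x\otimes y)$ be the tableau obtained by row-inserting the
row word of $x$ into $y$. The combinatorial $R$, written
$x\otimes y\simeq y'\otimes x'$, is the crystal isomorphism
$B^{a,l}\otimes B^{r,s}\to B^{r,s}\otimes B^{a,l}$ that preserves $P$. The
\emph{energy} $H(x\otimes y)$ is the number of boxes of $P(x\otimes y)$ outside
the partition $(l^a)+(s^r)$, where partitions are added row by row.

The map $P$ commutes with the Kashiwara operators. Hence $H$ is constant on
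components, and for a highest element the shape of $P$ is the weight.

For a letter $z$, the tableau $P(x\otimes z)$ is the column insertion of $z$ into
$x$. The new box goes to row $a+1$ if $z$ exceeds every entry of the first column,
and to row $1$ otherwise. Thus
\begin{equation}\label{eq:Hletter}
H(x\otimes z)=\chi(z>w),\qquad w=\text{the bottom left entry of }x.
\end{equation}

\section{The KSS bijection in terms of energy functions}

Let $b=b_1\otimes\cdots\otimes b_L$ with $b_j\in B^{\alpha_j,\beta_j}$, and let
$b_{j,k}$ consist of the $k$ rightmost columns of $b_j$. We order the pairs
$t=(j,k)$, $1\le k\le\beta_j$, lexicographically, write $t-1$ for the predecessor
of $t$, and put
\[
b_{[t]}=b_1\otimes\cdots\otimes b_{j-1}\otimes b_{j,k}.
\]
For the first pair $t$, the path $b_{[t-1]}$ is empty. Define the \emph{carriers}
$u_{l,j}^{(a)}\in B^{a,l}$ by
\[
u_{l,0}^{(a)}=u_l^{(a)},\qquad
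u_{l,j-1}^{(a)}\otimes b_j\simeq b_j'\otimes u_{l,j}^{(a)},
\]
and set $E_{l,j,k}^{(a)}=H(u_{l,j-1}^{(a)}\otimes b_{j,k})$. This number is taken
to be $0$ if $l=0$, $k=0$ or $a\in\{0,n+1\}$.

\begin{definition}[\cite{Sak}]
The \emph{local energy distribution} of $b$ consists of $n$ tables. In row
$l\ge1$ and column $t=(j,k)$, the $a$-th table has the entry
\[
\varepsilon_{l,t}^{(a)}=\bigl(E_{l,j,k}^{(a)}-E_{l,j,k-1}^{(a)}\bigr)
-\bigl(E_{l-1,j,k}^{(a)}-E_{l-1,j,k-1}^{(a)}\bigr).
\]
\end{definition}

The algorithm has five steps.
\begin{enumerate}
\item Compute the tables. Steps 2--4 are applied to each table separately.
\item Mark the rightmost positive entry of row $1$. After marking an entry of row
$l$, mark the rightmost positive entry of row $l+1$, provided that it exists and
lies in a \emph{strictly} later column. Otherwise stop. The marked entries form a
\emph{group}, and the last one is its \emph{end point}.
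\item Subtract $1$ from each entry of the group. Repeat from Step 2 as long as
row $1$ has a positive entry.
\item For each group of the $a$-th table, with end point in row $l$ and column
$t=(j,k)$, give $\mu^{(a)}$ a row of length $l$ with rigging
$\mathcal C+\mathcal E$. Here, in terms of the original tables,
\begin{align*}
\mathcal C&=\sum_{i<j}\delta_{\alpha_i,a}\min(l,\beta_i)
+\delta_{\alpha_j,a}\min(l,k),\\
\mathcal E&=\sum_{t'\le t}\ \sum_{m\le l}
\bigl(\varepsilon_{m,t'}^{(a-1)}-2\varepsilon_{m,t'}^{(a)}
+\varepsilon_{m,t'}^{(a+1)}\bigr).
\end{align*}
\item Let $\nu^{(a-1)}$ list the widths $\beta_j$ of the factors with
$\alpha_j=a$.
\end{enumerate}

\begin{theorem}\label{th:main}
Let $b\in B^{\alpha_1,\beta_1}\otimes\cdots\otimes B^{\alpha_L,\beta_L}$ be any
path, highest or not. The entries of its local energy distribution are
nonnegative, and only finitely many are positive. Steps 2 and 3 reduce every
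table to zero, and the output of Steps 1--5 is $\phi(b)$.
\end{theorem}

We call the variant of Step 2 that also allows the same column the
\emph{weak rule}.

\begin{example}\label{ex:counter}
Let $n=3$ and $b=\col13\otimes\col34\in B^{2,1}\otimes B^{2,1}$. The first two
rows of the tables for $a=1,2,3$ are
\[
\begin{array}{|cc|}\hline0&1\\0&0\\\hline\end{array}\qquad\qquad
\begin{array}{|cc|}\hline1&1\\0&1\\\hline\end{array}\qquad\qquad
\begin{array}{|cc|}\hline0&1\\0&0\\\hline\end{array}
\]
and all other rows vanish. Write a rigged row as (length, rigging). In the
recursion for $\phi$, the column $\col13$ creates $(1,-1)$ in $\mu^{(2)}$. The next
letter $3$ turns this row into $(2,-2)$ and creates $(1,0)$ in $\mu^{(1)}$. The
letter $4$ creates $(1,0)$ in both $\mu^{(2)}$ and $\mu^{(3)}$. So $\phi(b)$ is
\[
\mu^{(1)}:(1,0),\qquad \mu^{(2)}:(2,-2),\,(1,0),\qquad \mu^{(3)}:(1,0).
\]
In the middle table, Step 2 puts the end point of row $1$ in the second column.
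Its rigging is $2+(1-4+1)=0$, as it should be. The weak rule puts this end point
in the first column and gives the rigging $1+(0-2+0)=-1$. It therefore returns
$\phi\bigl(\col34\otimes\col13\bigr)$ instead of $\phi(b)$. By (F3) of the
Appendix, the same error occurs for the highest path $u_2^{(2)}\otimes b$.
\end{example}

\section{Energy function and the partitions $\mu^{(a)}$}

\subsection{Formula}

We write $Q_l^{(a)}(b)$ and $p_l^{(a)}(b)$ for the numbers \eqref{eq:Qp} attached
to $\phi(b)$. The aim of this section is the following local form of Sakamoto's
formula $E_l^{(a)}=Q_l^{(a)}$.

\begin{proposition}\label{prop:EQ}
For $t=(j,k)$ we have
\[
E_{l,j,k}^{(a)}=Q_l^{(a)}(b_{[t]})-Q_l^{(a)}(b_1\otimes\cdots\otimes b_{j-1}).
\]
\end{proposition}

\subsection{Lemmas about singular rows}

\begin{lemma}\label{lem:letter}
Identity \eqref{eq:local} holds when $y$ is a letter $z$.
\end{lemma}

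\begin{proof}
Let $w$ be the bottom left entry of $x\in B^{a,l}$. By \eqref{eq:Hletter}, we must
show that appending $z$ to $q\otimes x$ adds a box to the first $l$ columns of
$\mu^{(a)}$ exactly when $z>w$. If $z\le a$, then $\mu^{(a)}$ receives no box and
$z\le w$.

Let $z>a$. A \emph{chain} is a choice of singular rows of $\phi(q\otimes x)$, one
in each of $\mu^{(a)},\dots,\mu^{(z-1)}$, whose lengths satisfy
\[
l\le m_a\le m_{a+1}\le\cdots\le m_{z-1}.
\]
Rule (F2) starts from $\mu^{(a)}$ and always takes the shortest admissible row.
If a chain exists, its choices are, by induction, no longer than the rows of the
chain. So a chain exists if and only if this search gets through $\mu^{(z-1)}$,
that is, $z\le w$.

Rule (A1) starts from $\mu^{(z-1)}$ and always takes the longest admissible row.
If a chain exists, its choices are no shorter than the rows of the chain. So a
chain exists if and only if the row chosen in $\mu^{(a)}$ has length at least $l$,
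that is, the new box lies outside the first $l$ columns.
\end{proof}

\begin{lemma}\label{lem:column}
In the passage from $\phi(b_{[t-1]})$ to $\phi(b_{[t]})$, the successive boxes
added to $\mu^{(a)}$ have weakly decreasing column indices. In particular, no row
receives two boxes. Every row that receives a box is singular in $\phi(b_{[t]})$.
\end{lemma}

\begin{proof}
Let $z_1<\cdots<z_r$ be the letters of the new column. Let $\ell_i^{(a)}$ be the
numbers of rule (A1) for $z_i$, and put $\ell_i^{(0)}=1$. They increase weakly
with $a$. By \eqref{eq:Qp}, appending $z_i$ changes $p_m^{(a)}$, for $m\ge1$, by
\begin{equation}\label{eq:change}
\chi\bigl(m\ge\ell_i^{(a-1)}\bigr)-2\chi\bigl(m\ge\ell_i^{(a)}\bigr)
+\chi\bigl(m\ge\ell_i^{(a+1)}\bigr).
\end{equation}
For $a=1$ the first term comes from the new factor $B^{1,1}$. Rule (A2) causes no
further change. We show by downward induction on $a$ that
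\begin{equation}\label{eq:interlace}
\ell_{i+1}^{(a+1)}\le\ell_i^{(a)}.
\end{equation}
For $a\ge z_i$ the right side is infinite. For $a<z_i$ we have $a+1<z_{i+1}$, so
$z_{i+1}$ chooses a row of $\mu^{(a+1)}$, of length
$m<\ell_{i+1}^{(a+2)}\le\ell_i^{(a+1)}$. Suppose that $m\ge\ell_i^{(a)}$. Then
$z_i$ left this row and its rigging unchanged, but raised its vacancy number by
\eqref{eq:change}. By (F1) the row is not singular, a contradiction. Hence
$m<\ell_i^{(a)}$, which is \eqref{eq:interlace}.

It follows that $\ell_{i'}^{(a)}\le\ell_{i'}^{(a+1)}\le\ell_i^{(a)}$ whenever
$i'>i$, and this gives the first two assertions. Now consider a row of length
$m=\ell_i^{(a)}$ produced by $z_i$. It is singular when produced, and for every
later letter \eqref{eq:change} equals $1-2+1=0$. So the row is singular once the
column is complete. Rule (A3), if it is needed, keeps the rigging and does not
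raise the vacancy number. By (F1) the row stays singular.
\end{proof}

\subsection{Reduction to a single letter}

\begin{lemma}\label{lem:local}
Identity \eqref{eq:local} holds for every path $q$, possibly empty, every
$x\in B^{a,l}$ and every $y\in B^{r,s}$.
\end{lemma}

\begin{proof}
Write $Q=Q_l^{(a)}$. We use induction on $rs$, starting from
Lemma \ref{lem:letter}. For $rs>1$, split $y$ and let
$x\otimes y^-\simeq v\otimes\tilde x$. By (F4) and two uses of the induction
hypothesis,
\begin{align*}
Q(q\otimes x\otimes y^-\otimes y^+)
&=Q(q\otimes v\otimes\tilde x\otimes y^+)\\
&=Q(q\otimes v\otimes\tilde x)+H(\tilde x\otimes y^+)\\
&=Q(q\otimes x\otimes y^-)+H(\tilde x\otimes y^+)\\
&=Q(q\otimes x)+H(x\otimes y^-)+H(\tilde x\otimes y^+).
\end{align*}
So by (A2) and (A3), the left side of \eqref{eq:local} equals
\[
H(x\otimes y^-)+H(\tilde x\otimes y^+)-\chi(s=1\text{ and }a<r).
\]
This does not depend on $q$. It is also constant on the components of
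$B^{a,l}\otimes B^{r,s}$. Indeed, splitting and $R$ commute with the Kashiwara
operators, and an operator on a triple product either fixes a given pair of
adjacent factors or acts on that pair. We may therefore assume that $q$ is empty
and $x\otimes y$ is highest.

Then $x=u_l^{(a)}$, and $x\otimes y\simeq u_s^{(r)}\otimes x'$ for some
$x'\in B^{a,l}$. By (F3) and (F4), the left side of \eqref{eq:local} is $Q(x')$.
The tableau $x'$ has $l$ columns, so by Lemma \ref{lem:column} no row of
$\phi(x')$ is longer than $l$. Hence $Q(x')$ is the total number of boxes of
$\mu^{(a)}$. By \eqref{eq:net}, this is the number of entries of $x'$ greater
than $a$.

On the other side, the shape of $P(x\otimes y)$ is the weight
$(s^r)+\mathrm{wt}(x')$. Each letter occurs at most $l$ times in $x'$. So the
first $a$ rows of this shape lie inside $(s^r)+(l^a)$, while row $i>a$ has one box
outside it for each $i$ in $x'$. Thus $H(x\otimes y)$ is also the number of
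entries of $x'$ greater than $a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:EQ}]
Put $q=b_1'\otimes\cdots\otimes b_{j-1}'$ and $x=u_{l,j-1}^{(a)}$. Repeated use of
$R$ takes $u_l^{(a)}\otimes b_1\otimes\cdots\otimes b_{j-1}$ to $q\otimes x$. By
(F3) and (F4), the right side of the proposition is
$Q_l^{(a)}(q\otimes x\otimes b_{j,k})-Q_l^{(a)}(q\otimes x)$. By
Lemma \ref{lem:local} this is $H(x\otimes b_{j,k})$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

By Proposition \ref{prop:EQ},
\[
E_{l,j,k}^{(a)}-E_{l,j,k-1}^{(a)}=Q_l^{(a)}(b_{[t]})-Q_l^{(a)}(b_{[t-1]}).
\]
So $\varepsilon_{l,t}^{(a)}$ is the number of boxes added to the $l$-th column of
$\mu^{(a)}$ between $\phi(b_{[t-1]})$ and $\phi(b_{[t]})$. This proves the first
assertion. The sum $\mathcal E$ telescopes, and \eqref{eq:Qp} gives
\begin{equation}\label{eq:CE}
\mathcal C+\mathcal E=p_l^{(a)}(b_{[t]}).
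\end{equation}
Step 5 is the definition of $\nu$. It remains to compare the end points with the
rigged rows.

Fix $a$. For $l\ge1$, form a word $W_l$ by writing, for each $t$ in increasing
order,
\[
\varepsilon_{l+1,t}^{(a)}\text{ closing brackets, followed by }
\varepsilon_{l,t}^{(a)}\text{ opening brackets.}
\]
Match the brackets in the usual way.

\medskip\noindent
\emph{The rows of length $l$ correspond to the unmatched opening brackets.}
An opening bracket records that a row reaches length $l$, and a closing bracket
that a row of length $l$ grows. By Lemma \ref{lem:column}, $W_l$ lists these
events in the order in which they occur. In particular, every closing bracket is
matched.

A row is singular when it reaches length $l$, and it keeps its rigging until it
grows again. So by (F1), among the rows of length $l$ present at any moment, the
latest arrival has the largest rigging. A row chosen to grow is singular, so it
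too has the largest rigging. Rows with equal lengths and riggings are
interchangeable, and we may assume that the latest arrival is always the one
chosen. Each closing bracket then removes the row created by its partner, and the
unmatched opening brackets give the rows of length $l$ in $\phi(b)$. By
Lemma \ref{lem:column}, such a bracket in column $t$ gives the rigging
$p_l^{(a)}(b_{[t]})$.

\medskip\noindent
\emph{The end points in row $l$ correspond to the unmatched opening brackets.}
Regard an entry $e$ of the table as $e$ units. The units of rows $l$ and $l+1$
are the opening and closing brackets of $W_l$. A closing bracket stands to the
right of an opening bracket exactly when its column is strictly later.

The groups that reach row $l$ use its units from right to left. Assume that they
use all of them, as is the case for $l=1$. The group using a given opening bracket
continues if and only if an unused closing bracket stands to its right. The
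closing brackets already used all stand to its right, because they were reached
from opening brackets further right. So the group continues if and only if, to
the right of its bracket, the closing brackets outnumber the opening brackets
whose groups continued. The same recursion, from right to left, decides whether
an opening bracket is matched. Hence the groups that end in row $l$ are those of
the unmatched opening brackets. Since every closing bracket is matched, the other
groups use up row $l+1$, and the induction on $l$ goes on.

\medskip
Thus the table is reduced to zero, and its end points in row $l$ correspond to
the rows of length $l$ of $\mu^{(a)}$. By \eqref{eq:CE} the riggings agree.
\qed

\begin{remark}\label{rem:weak}
The weak rule is analysed in the same way, with the opening brackets of each
column written first. All closing brackets are still matched, so the number of
end points in each row is unchanged. The weak rule therefore always gives the
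correct partitions, and only the riggings can be wrong. The two rules coincide
if no table has two vertically adjacent positive entries. By \eqref{eq:net} this
is the case if all $\alpha_j=1$, or if $n\le2$. They also give the same output in
the two worked examples of \cite[Section 3]{Sak}.
\end{remark}

\appendix
\section{The KSS bijection}

\subsection{Rigged configurations}

For a path with factors in $B^{\alpha_j,\beta_j}$, the list $\nu^{(a-1)}$ consists
of the $\beta_j$ with $\alpha_j=a$. The rigged configuration of the path consists
of these lists and of partitions $\mu^{(1)},\dots,\mu^{(n)}$, each row of which
carries an integer, its \emph{rigging}. The order of the rows is immaterial. With
$\mu^{(0)}=\mu^{(n+1)}=\emptyset$, put
\begin{equation}\label{eq:Qp}
\begin{aligned}
Q_l^{(a)}&=\sum_i\min\bigl(l,\mu_i^{(a)}\bigr),\\
p_l^{(a)}&=\sum_j\delta_{\alpha_j,a}\min(l,\beta_j)
+Q_l^{(a-1)}-2Q_l^{(a)}+Q_l^{(a+1)}.
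\end{aligned}
\end{equation}
The \emph{vacancy number} of a row of length $l$ in $\mu^{(a)}$ is $p_l^{(a)}$.
The row is \emph{singular} if its rigging equals its vacancy number.

\subsection{Recursive definition of $\phi$}

We follow \cite[Section 4]{DS}, where the tensor factors are written in the
opposite order. The empty path has empty partitions, and $\phi$ is determined by
three rules.

\begin{itemize}
\item[(A1)] Let $z$ be a letter, and put $\ell^{(a)}=\infty$ for $a\ge z$. For
$a=z-1,\dots,1$, choose in $\phi(q)$ a longest singular row of $\mu^{(a)}$ among
those of length less than $\ell^{(a+1)}$, or a new empty row if there is none.
Let $\ell^{(a)}$ be its length plus one. To obtain $\phi(q\otimes z)$, add a box
to each chosen row and make it singular for the new vacancy numbers. All other
riggings are kept.

\item[(A2)] Let $y\in B^{r,1}$ with $r>1$. In $\phi(q\otimes y^-\otimes y^+)$, the
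letter $y^+$ has created a singular row of length one in each of
$\mu^{(1)},\dots,\mu^{(r-1)}$. Deleting these rows gives $\phi(q\otimes y)$. The
vacancy numbers do not change.

\item[(A3)] Let $y\in B^{r,s}$ with $s>1$. Then $\phi(q\otimes y)$ has the same
rows and riggings as $\phi(q\otimes y^-\otimes y^+)$. The vacancy numbers
$p_m^{(r)}$ with $m<s$ drop by one, and the others do not change.
\end{itemize}

Thus $\phi(b_{[t]})$ is obtained from $\phi(b_{[t-1]})$ by appending the letters of
the new column from top to bottom, applying (A2) after each letter but the first,
and finally applying (A3) if $k>1$. The temporary rows of (A2) are never counted
as added boxes. With this convention,
\begin{equation}\label{eq:net}
\text{a letter $z$ in row $i$ of a factor adds one box to each $\mu^{(a)}$ with }
i\le a<z,
\end{equation}
and it adds no other boxes.

\subsection{Facts used in the proof}

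The first two facts belong to the construction of $\phi$ and of its inverse
\cite{KSS}, \cite[Section 4]{DS}.

\begin{itemize}
\item[(F1)] The rules above are well defined for every path, and no rigging of
$\phi(b)$ exceeds its vacancy number.

\item[(F2)] Let the last factor of $b$ lie in $B^{a,l}$. In $\phi(b)$, choose a
shortest singular row of $\mu^{(a)}$ of length at least $l$, then a shortest
singular row of $\mu^{(a+1)}$ at least as long as that one, and so on. If
$\mu^{(w)}$ is the first partition in which no choice is possible, then $w$ is the
bottom left entry of the last factor.
\end{itemize}

Fact (F2) is the first step of $\phi^{-1}$, namely the map $\delta$ of \cite{DS}
applied after (A3) and (A2) have been undone.

\begin{itemize}
\item[(F3)] The paths $u_l^{(a)}\otimes b$ and $b$ have the same partitions
$\mu^{(1)},\dots,\mu^{(n)}$. The prefix raises the rigging of each row of length
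$m$ in $\mu^{(a)}$ by $\min(l,m)$ and leaves the other riggings unchanged.
\end{itemize}

Indeed, the prefix adds no box, by \eqref{eq:net}. At every later stage it raises
$p_m^{(a)}$ by $\min(l,m)$. By induction it raises the riggings by the same
amount, so the same rows are singular and the same rows are chosen.

\begin{itemize}
\item[(F4)] Applying $R$ to two adjacent factors of a path does not change the
partitions $\mu^{(1)},\dots,\mu^{(n)}$.
\end{itemize}

For highest paths this is part of \cite[Lemma 8.5]{KSS}. Any path becomes highest
when it is prefixed with $u_N^{(1)}\otimes\cdots\otimes u_N^{(n)}$ for large $N$,
so the general case follows from (F3).

\end{document}
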